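\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\Z}[1]{\mathsf Z(#1)}
\newcommand{\ind}{\mathsf i}
\newcommand{\ph}{\varphi}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{\bf Common zeroes of commuting vector fields:\\ holonomy and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lima, commuting vector fields on a closed surface of
nonzero Euler characteristic have a common zero. We determine when this
remains true for pairs twisted by a representation, answering a question of
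Bonatti. We also show that in higher dimensions it fails in every finite
differentiability class.

\smallskip\noindent
{\bf Theorem.} Let $S$ be a closed oriented surface with $\chi(S)\ne0$, and
$\rho\colon\pi_1(S)\to \SL_2(\RR)$ a homomorphism. Every $\rho$-equivariant
pair of commuting $C^1$ vector fields has a common zero if and only if
the image of $\rho$ contains no hyperbolic matrix.

\smallskip\noindent
{\bf Theorem.} Every compact manifold of even dimension $n\ge4$ carries two
commuting $C^{n-3}$ vector fields with no common zero.

\smallskip\noindent
As an application, an oriented torus bundle over $S$ whose monodromy group
contains an Anosov matrix is a $C^\infty$ limit of foliations with no compact leaf.
\end{abstract}

\tableofcontents

\section{Introduction}

Smooth means $C^\infty$. The zero set of a vector field $X$ on a manifold $M$
is written $\Z X$. A precompact open set $U\subset M$ is {\em isolating} for
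$X$ if $X$ has no zero on its frontier. Then $K=\Z X\cap U$ is a {\em block},
and its Poincar\'e--Hopf index is $\ind_K(X)=\ind(X,U)$. A block of nonzero
index is {\em essential}.

{\sc E. Lima} \cite{Lima} found that commuting vector fields on a closed surface
with $\chi\neq0$ vanish at a common point. For analytic commuting fields $X,Y$
in dimensions up to four, {\sc C. Bonatti} \cite{B92} showed that $\Z Y$ meets
every essential block of $X$. {\sc M. Hirsch} \cite{H15} reached the same
conclusion for $C^k$ fields on surfaces, when the flow of $Y$ permutes the
orbits of $X$ and the $k$-jet of $X$ is nowhere zero on the block.
For commuting $C^1$ fields in dimension three the conclusion is conjectured, and
proved under additional hypotheses, in \cite{BS,ABS}.

One motivation for these results is the stability problem for
fibrations: must every foliation close to a given fibration have a compact leaf
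close to a fibre? When the fibre is a torus, the holonomy of a nearby foliation
consists locally of two commuting diffeomorphisms of the base, and the pair is
twisted by the monodromy of the bundle. The infinitesimal version is as follows.

Let $S$ be a closed, connected, oriented surface and
$\rho\colon\pi_1(S)\to\SL_2(\RR)$ a homomorphism. Let $E\to S$ be the flat plane
bundle with holonomy $\rho$. A {\em $\rho$-pair} is a vector bundle map
$F\colon E\to TS$ that sends local flat sections to commuting vector fields.
Equivalently, it is a pair of commuting vector fields on the universal cover which
deck transformations change by the linear substitutions $\rho$. A {\em zero} of
$F$ is a point $p$ with $F_p=0$. The {\em orbits} of $F$ are those of the
local flows it generates.

Bonatti asks for a characterization of the
$\rho$ for which every $\rho$-pair has a zero, and about the stability of
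the corresponding torus bundles \cite[Questions 4.2--4.4]{NY}. Lima's theorem is the
case of trivial $\rho$. Bonatti \cite{B90} treated the trivial bundle and a
bundle with cyclic hyperbolic monodromy.

\subsection{Statement of the main results}

A matrix in $\SL_2(\RR)$ is {\em hyperbolic} if its trace has absolute value
greater than~$2$.

\begin{theorem}\label{th:A}
Assume $\chi(S)\ne0$.
\begin{description}
\item[(i)] If the image of $\rho$ contains no hyperbolic matrix, every $C^1$
$\rho$-pair has a zero.
\item[(ii)] If it contains one, there is a smooth $\rho$-pair $F$ with no
zero. It can be chosen to have rank one on a nonempty open set, and so that each
compact orbit is a closed curve with hyperbolic holonomy, along which $\ker F$
is an eigenline of that holonomy.
\end{description}
\end{theorem}

In higher dimensions no twisting is needed to avoid common zeroes.

\begin{theorem}\label{th:B}
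Assume:
\begin{description}
\item[(a)] $M$ is a manifold of even dimension $n\ge4$,
\item[(b)] $Z$ is a smooth vector field on $M$,
\item[(c)] $U\subset M\setminus\p M$ is connected and isolating for $Z$.
\end{description}
Then there are $C^{n-3}$ vector fields $X,Y$ on $M$ such that:
\begin{description}
\item[(i)] $[X,Y]=0$,
\item[(ii)] $X=Z$ and $Y=0$ outside a compact subset of $U$,
\item[(iii)] $X$ and $Y$ have no common zero in $U$.
\end{description}
\end{theorem}

The index $\ind(X,U)=\ind(Z,U)$ is arbitrary here. Thus Bonatti's
four-dimensional theorem is false for $C^1$ fields, and no finite degree of
differentiability gives a common zero in all dimensions. Theorem \ref{th:B}
makes no assertion about $C^\infty$ fields or about dimension three.

Theorem \ref{th:A}(i) is proved in Section \ref{sec:index}, part (ii) in
Section \ref{sec:A}, and Theorem \ref{th:B} in Section \ref{sec:B}.

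\subsection{Applications}

\begin{theorem}\label{th:bundle}
Let $N\to S$ be a smooth oriented $\TT^2$-bundle, with $\chi(S)\ne0$. If its
monodromy group contains a hyperbolic matrix, the fibration is a $C^\infty$
limit of smooth foliations with no compact leaf.
\end{theorem}

\begin{proof}
Reduce the structure group to $\TT^2\rtimes\SL_2(\ZZ)$. Take $F$ from Theorem
\ref{th:A}(ii), with $\rho$ the monodromy. A local flat section $e$ of $E$
defines a field $e^v$ of translations of the fibres. Choose a disc on which $F$
has rank one, and a connection that is flat outside this disc. Denote horizontal
lifts by a superscript $h$.

The curvature vanishes on every pair of vectors in the
image of $F$. Hence the fields $e^v+\epsilon(Fe)^h$ commute. They span a foliation that tends
to the fibration as $\epsilon\to0$.

Let $\epsilon\ne0$. A compact leaf would project onto a compact orbit of $F$.
Along that orbit $\ker F$ has irrational slope, so the leaf would contain a dense
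line in a fibre, and hence the fibre. But no fibre is tangent to the foliation,
because $F$ has no zero.
\end{proof}

For parabolic monodromy, Theorem \ref{th:A}(i) settles the infinitesimal problem
only. We do not prove stability under arbitrary perturbations.

\begin{corollary}\label{th:compact}
Let $M$ be a compact connected manifold of even dimension $n\ge4$, for instance a sphere
or a ball.
\begin{description}
\item[(i)] $M$ carries commuting $C^{n-3}$ vector fields, tangent to $\p M$, with
no common zero.
\item[(ii)] Arbitrarily $C^{n-3}$-close to the identity there are two commuting
$C^{n-3}$ diffeomorphisms of $M$ with no common fixed point.
\end{description}
\end{corollary}

\begin{proof}
As $\p M$ has odd dimension, some smooth field $Z$ is tangent to $\p M$ and
nonzero there. Theorem \ref{th:B} gives (i). The periods of nonconstant
periodic orbits of a $C^1$ field on $M$ are bounded away from zero. So the
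time-$\epsilon$ maps of the two fields satisfy (ii) for small $\epsilon>0$.
\end{proof}

On closed surfaces with $\chi\ne0$, commuting diffeomorphisms $C^1$-close to the
identity do have a common fixed point \cite{B90}.

\begin{example}
The theorem of \cite{H15} fails for $k=1$ in every dimension $n\ge5$. Apply Theorem
\ref{th:B} to the radial field on $\RR^4$. On $\RR^4\times\RR^{n-4}$, add the radial
field of the second factor to $X$. The sum commutes with $Y$. Its zero set is a block
of index $1$ on which its $1$-jet never vanishes, and $Y$ has no zero in this block.
\end{example}

For other results in dimensions above two, see \cite{H17,MT}.

\section{Index calculations}\label{sec:index}

We use two standard facts (see \cite[Ch.~5]{H76}).

\begin{proposition}\label{th:hopf}
\
\begin{description}
\item[(a)] If a $C^r$ vector field on a connected manifold without boundary has
a compact zero set of index $0$, it can be changed on a compact set to a $C^r$
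field with no zero.
\item[(b)] If a vector field on a compact manifold $D$, possibly with corners, is
nonzero and tangent to some boundary face at each point of $\p D$, its index is
$\chi(D)$.
\end{description}
\end{proposition}

For the rest of this section, fix a metric on an oriented surface. Its tangent
planes become complex lines. Let $X,Y$ be $C^1$ fields. Where $X\ne0$, write $Y=\zeta X$ with
$\zeta=\xi+i\eta$. Then
\begin{equation}\label{eq:zeta}
[X,Y]=d\zeta(X)\,X+\eta\,[X,iX].
\end{equation}
Fix a smooth $\theta\ge0$ with support in $(1,2)$ and integral $1$. For $a>0$ put
\[
\theta_a(x)=a^{-1}\theta(x/a),\qquad \Theta_a(x)=\textstyle\int_{-\infty}^x\theta_a .
\]

\begin{proposition}\label{th:lambda}
Assume $[Y,X]=\lambda(X)X$, where $\lambda$ is a smooth $1$-form. If $K$ is a block
of $X$ disjoint from $\Z Y$, then $\ind_K(X)=0$.
\end{proposition}

\begin{proof}
Choose an isolating set $U$ for $K$ with $Y\neq0$ on $\overline U$. The function
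$1/\zeta=X/Y$ is $C^1$ on $\overline U$, and $\ind_K(X)$ is its degree over $0$.
So for large $T$ and $0<\delta<1$,
\[
\ind_K(X)=\int_U\theta_T(\xi)\theta_\delta(\eta)\,d\xi\wedge d\eta=I_1-I_2,
\]
where
\[
I_1=\int_U\theta_T(\xi)\theta_\delta(\eta)\,(d\xi+\lambda)\wedge d\eta,\qquad
I_2=\int_U\theta_T(\xi)\,\lambda\wedge d\Theta_\delta(\eta).
\]
By (\ref{eq:zeta}), both $(d\xi+\lambda)(X)$ and $d\eta(X)$ are $O(|\eta|)$ on compact
subsets of $U\setminus K$. Hence so is $(d\xi+\lambda)\wedge d\eta$. For fixed $T$,
therefore, $|I_1|$ is at most a constant times the area of $\{0<\eta<2\delta\}$.
This tends to $0$ with $\delta$.

Stokes' theorem gives
\[
I_2=\int_U\theta_T(\xi)\theta_T(\eta)\,\lambda\wedge d\eta
+\int_U\bigl(\Theta_\delta(\eta)-\Theta_T(\eta)\bigr)\,d\bigl(\theta_T(\xi)\lambda\bigr).
\]
Both integrands are supported in $\{T\le|\zeta|\le3T\}$. There
$|d\zeta|=|\zeta|^2|d(1/\zeta)|=O(T^2)$, while $\theta_T=O(T^{-1})$ and
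$\theta_T'=O(T^{-2})$. So the integrands are bounded independently of $\delta$ and $T$.
The area of $\{0<|1/\zeta|\le1/T\}$ tends to $0$ as $T\to\infty$. To conclude, let
$\delta\to0$ and then $T\to\infty$.
\end{proof}

\begin{proposition}\label{th:so2}
If $\rho$ takes values in $\mathrm{SO}(2)$ and some $C^1$ $\rho$-pair has no zero, then
$\chi(S)=0$.
\end{proposition}

\begin{proof}
Let $X,Y$ be the images of a local flat, positive, orthonormal frame. The fields
$X-iY$ and $X+iY$ never vanish together. A change of frame multiplies them
by constants of modulus one. Thus $X-iY$ is a section of the tensor product of $TS$ with a flat
unitary line bundle, and its zeroes have total index $\chi(S)$.

Put
$q=(X-iY)/(X+iY)$. Where it is finite, $q$ is a section of a flat unitary line
bundle, with the same zeroes and indices. The sets $\{|q|\le c\}$ are compact.
Pulling back a Thom form gives
\[
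2\pi\chi(S)=\int_S\theta_\delta(|q|-1)\,d|q|\wedge d\arg q .
\]
Near a point where $|q|=1$, choose the frame so that $X\ne0$. Then
$q=(1-i\zeta)/(1+i\zeta)$, and $|\eta|$ is comparable to $\bigl||q|-1\bigr|$. By
(\ref{eq:zeta}), $dq(X)=O(\bigl||q|-1\bigr|)$, and so the same bound holds for
$d|q|\wedge d\arg q$. By compactness, for small $\delta$ the integral is bounded by a constant times
the area of $\{1<|q|<1+2\delta\}$. This tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}(i)]
A subgroup of $\SL_2(\RR)$ with no hyperbolic element is elementary
\cite[\S5.1]{Beardon}. It is therefore conjugate into $\mathrm{SO}(2)$, or into the group of
matrices $\pm\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$.
Proposition \ref{th:so2} covers the first case.

In the second case, pass to a double cover if necessary to remove the signs. The pair then
consists of a field $X$ on $S$ and a field $Y$ on the universal cover, with
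$\gamma^*Y=Y+c(\gamma)X$ for a homomorphism $c\colon\pi_1(S)\to\RR$. Choose a smooth
function $\ell$ on the universal cover with $\gamma^*\ell=\ell+c(\gamma)$. Then
$Y'=Y-\ell X$ and $\lambda=d\ell$ descend to $S$, and $[Y',X]=\lambda(X)X$. The
block $\Z X$ has index $\chi(S)\ne0$. By Proposition \ref{th:lambda} it contains a
zero of $Y'$, which is a zero of the pair.
\end{proof}

A different short proof of Lima's theorem, for smooth fields, is due to
{\sc F.-J. Turiel} \cite{Turiel}.

\section{Proof of Theorem \ref{th:A}(ii)}\label{sec:A}

Here $S$ has genus at least two. We cut $S$ along one or two curves and divide the
result into ideal triangles. Each triangle is made into a planar orbit, whose cusps
spiral onto closed orbits.

\begin{lemma}\label{th:curve}
Some nonseparating simple closed curve $\gamma$ has $\operatorname{tr}\rho(\gamma)>2$.
\end{lemma}

\begin{proof}
It suffices to find simple loops $a,b$ crossing once, such that $\rho(a)$ is
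hyperbolic and $\rho(b)$ does not exchange its eigenlines. Indeed, let $\mu^{\pm1}$ be the
eigenvalues of $\rho(a)$. If $\mu>0$ take $\gamma=a$. If $\mu<0$, note that
$\operatorname{tr}\rho(a^mb)=c\mu^m+c'\mu^{-m}$ with $(c,c')\ne(0,0)$. This exceeds $2$
for some $m\in\ZZ$, and $a^mb$ is represented by a nonseparating simple curve.

If $\rho$ is nonelementary, {\sc Gallo, Kapovich \& Marden} \cite[\S3]{GKM} show that
there are simple loops $a,b$ crossing once whose images are both loxodromic. For real
matrices this means hyperbolic, and a hyperbolic matrix exchanges no two lines.

If $\rho$ preserves a line, some member $a$ of a standard generating set acts on it by
a factor of modulus $\ne1$. Let $b$ be the dual generator.

Otherwise $\rho$ preserves a pair of lines, and some elements exchange them. These
elements are the loops that cross a certain nonseparating simple curve $\alpha$ an odd
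number of times. On $S\setminus\alpha$ the holonomy is diagonal. Let
$\kappa\colon H_1(S\setminus\alpha)\to\RR$ be the logarithm of the modulus of its first entry.
The two parallel copies of $\alpha$ are homologous in $S\setminus\alpha$, yet $\kappa$ has
opposite values on them. So $\kappa$ vanishes on both. If $\kappa$ were zero, the image of $\rho$
would be finite. Hence $\kappa(a)\ne0$ for some loop $a$ of a handle $(a,b)$ in
$S\setminus\alpha$.
\end{proof}

Suppose $S'$ is obtained from $S$ by deleting disjoint simple curves of trace $>2$.
Regard its ends as punctures. A {\em decoration} assigns to each end a parallel field of
rays in $E$, that is, an eigenray of its holonomy. An arc between punctures is
{\em good} if parallel transport along it does not take the initial ray to the
terminal ray. The next lemma is similar to a result on framed local systems
in \cite[\S9]{AB}.

\begin{lemma}\label{th:triang}
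One can choose $S'$ and its decoration so that the two sides of each deleted curve
carry different rays, and $S'$ has an ideal triangulation whose edges are all good.
\end{lemma}

\begin{proof}
{\em Cutting to a polygon.} Suppose $S'$ is connected and has a good arc joining
two different punctures. Cut along this arc.

If the surface obtained so far is not an
ideal polygon, it contains a simple nonseparating arc from a corner $x$ to a corner or
puncture. Slide one end of this arc from $x$ along the neighboring side. This gives
a second simple nonseparating arc. Since the side is good, at least one of the two arcs
is good, and we cut along that one. Each cut raises the Euler characteristic, so we
end with an ideal polygon $\Pi$. Trivializing $E$ over $\Pi$ labels its vertices by rays
in $\RR^2$. Adjacent vertices have different labels.

{\em Triangulating the polygon.} If at least three labels occur, $\Pi$ can be
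triangulated by good diagonals. For if some label occurs only once, we draw all diagonals
from its vertex. Otherwise we pick a vertex whose two neighbors have different labels,
cut off the triangle at that vertex, and use induction. No label is lost in this step.

{\em Obtaining three labels.} Take $\gamma$ from Lemma \ref{th:curve}. Suppose first
that the holonomy of $S\setminus\gamma$ does not fix two linearly independent rays. Put
$S'=S\setminus\gamma$. Choose an arc joining the two punctures, and decorate
them by rays that are independent along this arc. If $\Pi$ had only these two labels, its side
pairings would permute them. Having positive determinant, the pairings would fix both, contrary to
assumption.

In the remaining case, the holonomy of $S\setminus\gamma$ is positive diagonal in a basis
$e_1,e_2$. This surface has positive genus and nontrivial boundary holonomy. So it
contains a nonseparating simple curve $\gamma'$ with nontrivial holonomy: take a handle
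curve, or its band sum with a boundary curve. Put $S'=S\setminus(\gamma\cup\gamma')$.
Decorate the sides of $\gamma$ by $e_1,e_2$ and those of $\gamma'$ by $-e_1,-e_2$.
Every arc joining different punctures is then good, and $\Pi$ has four labels.
\end{proof}

Consider an annular end whose holonomy has trace $>2$. On its universal cover let $l,l^*$ be
independent flat eigensections. A smooth pair $F$ on the end is
{\em swept by $l$} if the field $Fl$ is forward complete, and its forward orbits from
a smooth transverse boundary curve give a product decomposition of the end.

\begin{lemma}\label{th:end}
Such an end can be compactified by a circle, over which $F$ extends smoothly. There are
coordinates $(\vartheta,y)$ on the universal cover, with the circle at $y=0$, in which
\begin{equation}\label{eq:model}
F(e^{\vartheta}l)=\p_\vartheta,\qquad F(e^{-\vartheta}l^*)=0
\qquad\text{to infinite order along } y=0.
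\end{equation}
The deck group is generated by $\vartheta\mapsto\vartheta+\log\mu$, where $\mu>1$ is an
eigenvalue of the holonomy.
\end{lemma}

\begin{proof}
Let $D$ be the generator of the deck group with $D_*l=\mu l$ and $D_*l^*=\mu^{-1}l^*$.
The flow of $Fl$ gives coordinates $(\ph,u)$, $u\ge0$, with
\[
Fl=\p_u,\qquad D(\ph,u)=(\ph+\log\mu,\ \mu u).
\]
The field $Fl^*$ commutes with $\p_u$, and $D_*Fl^*=\mu^{-1}Fl^*$. Hence
\[
Fl^*=e^{\ph}f(\ph)\,\p_\ph+e^{2\ph}g(\ph)\,\p_u
\]
with $f,g$ smooth and periodic. In the coordinates $\vartheta=\log u$ and
$r=\vartheta-\ph$,
\[
F(e^\vartheta l)=\p_\vartheta+\p_r,\qquad
F(e^{-\vartheta}l^*)=-e^{-r}f(\vartheta-r)\,\p_r+e^{-2r}g(\vartheta-r)(\p_\vartheta+\p_r).
\]
For large $r$ put $y=1/\log r$. Then $\p_r=-y^2e^{-1/y}\p_y$ vanishes to infinite order at
$y=0$. Every derivative in $(\vartheta,y)$ of $e^{-r}f(\vartheta-r)$ or
$e^{-2r}g(\vartheta-r)$ is bounded by $e^{-r}$ times a power of $r$. This proves
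(\ref{eq:model}).
\end{proof}

We now construct $F$, using the triangulation of Lemma \ref{th:triang}. Orient each
edge. Because the edge is good, there is a parallel covector $G$ along it that is
negative on the initial ray and positive on the terminal ray. Fix one for each edge.

\paragraph{The triangles.}
Trivialize $E$ over a triangle. Its vertices give three distinct rays in $\RR^2$,
spanned by vectors $l_1,l_2,l_3$. These rays cut the plane into three sectors, one for each side.
The covector $G$ of a side has opposite signs on the two rays bounding its sector.
So exactly one ray of $\ker G$ lies in that sector. Call it the {\em kernel ray} of the side.

Choose linear coordinates $(x,s)$ with $x=G$ and with $s>0$ on the kernel ray. On $\{s>1\}$
put $y=1/\log s$, and adjoin the line $y=0$. Doing this for all three sides yields a
surface $\Delta$ with three boundary lines. It is Hausdorff because the kernel rays are
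distinct. The constant vector fields of $\RR^2$ extend smoothly to $\Delta$. Along a
side, the field with value $e$ agrees with $G(e)\p_x$ to infinite order.

The kernel rays, completed by their endpoints at $x=0$, cut $\Delta$ into three pieces.
The piece containing $l_j$ is bounded by two kernel rays that lie on opposite sides of the line
$\RR l_j$. It is the half-strip swept out from their union by the forward flow of $l_j$.
Thus $\Delta$ is an ideal triangle. On each side, $x$ increases from the initial to the
terminal vertex.

\paragraph{Gluing.}
Glue these models as the triangulation prescribes, using the coordinates $(x,y)$ on one side of
an edge and $(x,-y)$ on the other. The result is $S'$, with a smooth pair that has
no zero. The half-strips around a puncture fit together along the edges, since each begins
at $x=0$. After rounding the corners of their initial arcs, we see that each end is swept
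by a section spanning its decorating ray.

Let $l,l'$ span the rays on the two sides of a deleted curve $\gamma$. These rays differ. By
convexity, there is a smooth section $G$ of $E^*$ over $\gamma$ with $G(l)<0<G(l')$.
On the annulus $\gamma\times\RR$, with coordinate $x$ on $\RR$, define $Fe=G(e)\p_x$.
This is a pair of rank one. Its two ends are swept by $l$ and by $l'$.

Compactify all ends by Lemma \ref{th:end}. Join each end of an annulus to the end of $S'$
with the same ray, using $(\vartheta,y)$ on one side and $(\vartheta,-y)$ on the other.
This restores $S$ and $E$. By (\ref{eq:model}) the pairs fit together to a smooth
$\rho$-pair with no zero. Its orbits are the open triangles, the edges, the lines in the
annuli, and the adjoined circles. Only the circles are compact, and along them
$\ker F=\RR l^*$. \qed

\section{Proof of Theorem \ref{th:B}}\label{sec:B}

Put $k=n-2$, a positive even integer. Let $B_a\subset\RR^k=\mathbb C^{k/2}$ be the closed ball of
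radius $a$, and let $R$ be the vector field $R(z)=iz$.

The construction rests on the following observation. In polar coordinates $(w,\ph)$, the
coordinate fields of the plane are
\[
\cos\ph\,V-h\sin\ph\,\p_\ph,\qquad \sin\ph\,V+h\cos\ph\,\p_\ph,
\]
with $V=\p_w$ and $h=1/w$. They still commute when $V$ and $h$ are replaced by any vector
field and function, on any manifold, that satisfy $Vh=-h^2$. If $V$ has no zero, they have no
common zero. We look for a $V$ that traps all orbits coming from small $w$, so that $h$ can vanish
farther out.

\subsection{Trapping the orbits}

Fix a smooth $e\colon\RR\to[0,1]$ that vanishes exactly on $[3,4]$ and equals $1$
outside $(1,5)$. Let $\epsilon(z)=\exp(-1/(1-|z|^2))$ for $|z|<1$, and $\epsilon(z)=0$
otherwise. Build $e$ from $\exp(-1/x)$ in the usual way. Then each of
$u=e,\ 1-e,\ \epsilon$ satisfies
\begin{equation}\label{eq:tame}
|\p^\beta u|\le C_{\beta,\delta}\,u^{1-\delta}\qquad
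\text{for all multi-indices $\beta$ and all $\delta\in(0,1)$.}
\end{equation}

\begin{proposition}\label{th:trap}
On $N=\RR^k\times(0,\infty)$, with coordinates $(z,w)$, there are a nowhere zero
$C^{k-1}$ vector field $V$ and a $C^{k-1}$ function $h$ such that:
\begin{description}
\item[(i)] $Vh=-h^2$,
\item[(ii)] $(V,h)=(\p_w,1/w)$ for $w\le1$, and $(V,h)=(\p_w,0)$ for $w\ge7$,
\item[(iii)] for $|z|\ge3$ we have $V=e(w)\p_w+(1-e(w))R$, and $h$ is a smooth function of $w$
alone that vanishes for $w\ge3$.
\end{description}
\end{proposition}

Step 1 of the proof is a version of the plug of {\sc F. W. Wilson} \cite{Wilson}. Step 2 obtains
differentiability from a slowly shrinking wandering domain, a device that goes back to Denjoy
(compare \cite{Schweitzer}).

\begin{proof}
We shall use the following consequence of the mean value theorem. Suppose a function is smooth on
an open set, and its derivatives of order $\le m$ tend to $0$ at the frontier. Then its extension
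by zero is $C^m$.

\smallskip\noindent
{\em Step 1: the orbits with $|z|\ge1$.} Put
\[
g=e+(1-e)\epsilon,\qquad V_0=g\,\p_w+(1-e)R,\qquad
\tau(z,w)=\int_0^w\frac{dv}{g(z,v)},\qquad h_0=\frac1\tau .
\]
The function $g$ satisfies (\ref{eq:tame}). It vanishes only where $e=0$ and $|z|\ge1$, so
$V_0$ has no zero. The integral $\tau$ is finite exactly on $O=\{w<3\}\cup\{|z|<1\}$, and
we set $h_0=0$ off $O$. Since $R\tau=0$, we have $V_0\tau=1$ on $O$.

We claim that $h_0$ is smooth. Let $(z,w)\in O$ with $w\ge1$. Let $m$ be the minimum of
$g(z,\cdot)$ on $[0,w]$, attained at $w_0\ge1$. By (\ref{eq:tame}), $g^\delta$ is Lipschitz,
so $g\le Cm$ on $[w_0-m^\delta,w_0]$. Therefore $m^{\delta-1}\le C\tau$. In particular
$\tau\to\infty$ at the frontier of $O$.

Also by (\ref{eq:tame}),
$|\p^\beta(1/g)|\le Cg^{-1-\delta}$. So the derivatives of $\tau$ in $z$ alone are
$O(m^{-\delta}\tau)$, and the others are $O(m^{-1-\delta})$. As $\delta$ is arbitrary, it
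follows that $|\p^\beta\tau|\le C_{\beta,\delta}\,\tau^{1+\delta}$. Since $\tau\ge w$, we obtain
\begin{equation}\label{eq:h0}
|\p^\beta h_0|\le C_{\beta,\delta}\,h_0^{1-\delta}\le C_{\beta,\delta}\,w^{\delta-1}
\qquad(w\ge1).
\end{equation}
This proves the claim, and $V_0h_0=-h_0^2$. For $w\ge5$ we have $V_0=\p_w$, and $h_0$ is
supported in $|z|\le1$. It remains to coil this infinite tube into a compact set.

\smallskip\noindent
{\em Step 2: the coil.} Write $\TT=\RR/\ZZ$, and let $\|\cdot\|$ denote distance to
$\ZZ^{k-1}$. There exist $\alpha\in\RR^{k-1}$ and $c_0>0$ such that
$j\,\|j\alpha\|^{k-1}\ge c_0$ for all integers $j\ge1$ \cite[Ch.~V]{Cassels}. For a small
constant $c>0$ put
\[
\nu=(k+1)/k^2,\qquad d(t)=c\,t^{-\nu}.
\]
Let $\Omega=\TT\times\TT^{k-1}\times[-1,2]$, with coordinates $(s,x,y)$. Writing
$z=(z',z_k)$, define
\[
\Psi\colon B_2\times[7,\infty)\to\Omega,\qquad
\Psi(z,t)=\bigl(t,\ t\alpha+d(t)z',\ t^{-1/k}+d(t)z_k\bigr).
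\]
This is a local diffeomorphism. Since $\nu>1/k$, its last coordinate is comparable to $t^{-1/k}$.

We check that $\Psi$ is injective. If $\Psi(z,t)=\Psi(\tilde z,t+j)$ with $j\ge0$, then
$j$ is an integer and
\[
\|j\alpha\|\le4d(t),\qquad t^{-1/k}-(t+j)^{-1/k}\le4d(t).
\]
For small $c$, the second inequality excludes $j\ge t$. If $1\le j\le t$, it gives
$jk^{-1}(2t)^{-1-1/k}\le4d(t)$, while the first gives $c_0/j\le(4d(t))^{k-1}$.
Multiplying these, we get $c_0k^{-1}2^{-1-1/k}\le(4c)^k$, which is false for small $c$.
So $j=0$, and then $z=\tilde z$. Thus $\Psi$ is an embedding onto a closed subset of
$\{y>0\}$.

In the coordinates $(z,t)$, the coefficients of $\p_s,\p_{x_i},\p_y$ and all their derivatives are
$O(t^\nu)$. Suppose a smooth function $u(z,t)$ and all its derivatives are
$O(t^{\delta-1})$, where $\delta<1/k^2$. Then the derivatives of $u\circ\Psi^{-1}$ of order
at most $k-1$ are
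\[
O\bigl(t^{(k-1)\nu+\delta-1}\bigr)=O\bigl(t^{\delta-1/k^2}\bigr),
\]
and so they tend to $0$ as $y\to0$. Consequently:
\begin{quote}
$(*)$ If $u$ also vanishes near $|z|=2$, the extension of $u\circ\Psi^{-1}$ by zero is
$C^{k-1}$ near the torus $y=0$.
\end{quote}

Let $Q=\p_s+\alpha\cdot\p_x$. The components of
$\Psi_*\p_t-Q$, and all their derivatives in $(z,t)$, are $O(1/t)$. Choose a
cutoff $\kappa(z,t)=\kappa_1(z)\kappa_2(t)$ that equals $1$ near $B_1\times[8,\infty)$, and
vanishes near $|z|=2$ and near $t=7$. By $(*)$,
\[
V_1=Q+\kappa\,(\Psi_*\p_t-Q)
\]
is a $C^{k-1}$ field on $\Omega$. It has no zero, because its $s$-component is $1$.

\smallskip\noindent
{\em Step 3: inserting the coil.} Embed $\Omega$ in the interior of the box $B_3\times[6,7]$ as
a collar of a hypersurface, with $y$ increasing outward. Extend $V_1$ over the box so that it
equals $\p_w$ near the boundary. Its total index is then $0$.

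The inner complementary domain of
$\Omega$ has odd dimension and is bounded by a torus, so its Euler characteristic is $0$. The field
$V_1$ is tangent to that torus. Hence $V_1$ has index $0$ in each of the two complementary
domains. By Proposition \ref{th:hopf} we may assume that it has no zero.

Next, join $\Psi(0,7)$ to the point $(0,6)$ on the bottom of the box by the following arc. First
decrease $s$ slightly. In the slice so reached, the coil has $t\ge15/2$, and for small $c$ it lies
below our point. Then increase $y$ until the arc leaves $\Omega$, and continue in the outer domain.

Thicken this arc, reflecting the variable $z$ in $\Psi$ if orientations require it. In this way we extend
$\Psi$ to an embedding of $B_2\times[6,\infty)$ in the box. It is the identity near $t=6$ and
misses the torus $y=0$.

Inside the cell $\Psi(B_2\times[6,9])$, change $V_1$ so that it
equals $\Psi_*\p_t$ near $\Psi(B_1\times[6,9])$. No change is needed near the boundary of the cell.
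Any new zeroes have total index $0$ and lie in the connected set
$\Psi(\{1<|z|<2\}\times(6,9))$. We remove them by Proposition \ref{th:hopf}(a).

Let $V$ be the resulting field in the box, and $V_0$ elsewhere. For $w\le6$ let $h=h_0$. For
$w\ge6$ let $h=h_0\circ\Psi^{-1}$ on the image of $\Psi$, and $h=0$ elsewhere. By
(\ref{eq:h0}) and $(*)$, $h$ is $C^{k-1}$. Equation (i) holds where $h>0$ by construction. It
holds where $h=0$ because $h\ge0$ forces $dh=0$ there. Properties (ii) and (iii) are immediate.
\end{proof}

\subsection{Two building blocks}

A {\em hub} is a compact surface $H$, possibly with corners, carrying smooth commuting fields
$X_1,X_2$ with no common zero, together with the following structure.
\begin{description}
\item[(H1)] There is a compact $1$-manifold $P\subset\p H$, with a collar $P\times[\frac12,1]$
in which $P=\{w=1\}$. On this collar
\[
X_i=a_i(\ph)\,\p_w+w^{-1}b_i(\ph)\,\p_\ph,\qquad (a_1,a_2)\ne(0,0).
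\]
\item[(H2)] A free involution $\iota$ of $P$ changes the signs of the functions $a_i$ and of the
fields $b_i\p_\ph$.
\item[(H3)] Near the rest of $\p H$ we have $X_2=0$, and $X_1$ is tangent to that part of $\p H$.
\end{description}

We need two hubs. In both, we start from $X_1=\p_x$ and $X_2=\p_y$ on the plane, and $\iota$ is the
antipodal map.

\paragraph{The hub $H_+$.} Let $w$ be a function on the plane that is even, positively homogeneous of degree one,
and smooth and positive off the origin. Assume $w=|x|$ in a sector about the $x$-axis. Put $H_+=\{w\le1\}$, and let $\ph$
be the polar angle. Homogeneity gives (H1). Here $P$ is a circle, and $a_2$ vanishes on two
antipodal arcs.

\paragraph{The hub $H_-$.} Let $f$ be even, positively homogeneous of degree one, smooth off the
origin, and of the same sign as $xy$. Assume $|f|=\min(|x|,|y|)$ outside narrow sectors about the
diagonals. Put $w=|f|$. The region $\{w\le1\}$ is a disc with four infinite arms, and the formula in
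(H1) holds along its four sides. We shorten the arms, treating antipodal arms symmetrically.

Consider the arm along the positive $x$-axis. Let $m(y)$ be smooth, even and positive, with $m(y)=|y|$ for
$|y|\ge\frac12$. In the coordinates $\ph=x/m(y)$ and $y$,
\[
X_1=m^{-1}\p_\ph,\qquad X_2=\p_y-(m'/m)\,\ph\,\p_\ph .
\]
Substitute $\ph=\exp\exp(1/v)$. Both $\p_\ph$ and $\ph\p_\ph$ vanish to infinite order at $v=0$.
So the pair extends smoothly to $v\le0$ as $(0,\p_y)$. On $-1\le v\le0$ replace it by
$(\cos\omega(v)\,\p_y,\ \sin\omega(v)\,\p_y)$, where $\omega=\pi/2$ near $0$ and $\omega=0$ near $-1$.
End the arm at $v=-1$.

The arms along the $y$-axis are treated likewise. There the extended pair is
already $(\p_x,0)$, so no rotation is needed. The result is a hub in which $P$ consists of four
intervals. Near their endpoints $a_2=b_1=b_2=0$.

\medskip
For either hub, attach $P\times[1,9]$ to $H$ along $P$, and identify $(\ph,9)$ with $(\iota\ph,9)$.
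Across this seam, $w$ is continued as $18-w$. We obtain a surface $\Sigma$. From $H_+$ we get the projective
plane, and from $H_-$ a disc with two bands. Thus $\chi(\Sigma_\pm)=\pm1$.

Let $\mathcal D\to\Sigma$ be the $\RR^k$-bundle obtained by taking the product with $\RR^k$ and gluing by a reflection along the
seam. The orientation of $\Sigma$ is also reversed along the seam. So $\mathcal D$ is the sum of the
orientation line bundle of $\Sigma$ and a trivial bundle.

Define fields $X_1,X_2$ on $\mathcal D$ as follows. Over $H$ they are the given fields, with no
$z$-component. Over $P\times[\frac12,9]$ put
\begin{equation}\label{eq:ansatz}
X_i=a_i(\ph)\,V+h\,b_i(\ph)\,\p_\ph ,
\end{equation}
with $V,h$ from Proposition \ref{th:trap}. The two definitions agree for $w\le1$. Near the seam
$X_i=a_i\p_w$, so the fields match there by (H2). They are $C^{k-1}$, and they have no common zero.

Using
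$Vh=-h^2$, we compute
\[
[X_1,X_2]=h\,(b_1a_2'-b_2a_1')\,V+h^2\,(b_1b_2'-b_2b_1'-a_1b_2+a_2b_1)\,\p_\ph .
\]
The two expressions in parentheses depend only on $\ph$. They vanish because the fields commute over
the collar in $H$. Hence $[X_1,X_2]=0$.

Let $L\to\Sigma$ be the sphere bundle $\{|z|=3\}$. By Proposition \ref{th:trap}(iii), the fields $X_i$
are smooth on $\{|z|\ge3\}=L\times[3,\infty)$. There they are tangent to the first factor and independent of the
second.

\begin{lemma}\label{th:W}
There is a smooth, nowhere zero vector field $W$ on $L$, tangent to $\p L$, that commutes with $X_2$.
\end{lemma}

\begin{proof}
On $L$ we have $X_2=a_2V$ for $w\ge3$, and $V=R$ for $3\le w\le4$. Choose a closed set $P_0\subset P$,
disjoint from $\iota P_0$, as follows. For $H_-$ it consists of two of the four intervals. For $H_+$ it is an arc,
chosen so that the interior of $P_0\cup\iota P_0$ contains the support of $a_2$. Let $\omega(w)$ be smooth, equal to $0$ for
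$w\le3.2$ and to $\pi$ for $w\ge3.8$. Put
\[
W=\begin{cases}
R&\text{over $H$, and over $P\times[1,3.1]$},\\
V&\text{over } P_0\times[3,9],\\
\cos\omega\,R+\sin\omega\,\p_w&\text{over }\iota P_0\times[3,4],\\
-V&\text{over }\iota P_0\times[4,9].
\end{cases}
\]
These formulas match smoothly, also across the seam. Each defines a nonzero field that commutes with $X_2$.
For $H_-$ they define $W$ everywhere, and $W$ has no $\ph$-component, so it is tangent to $\p L$.

For $H_+$ there remains the part of $L$ over an open rectangle. This part is connected, and $X_2$ vanishes on
it. Extend $W$ smoothly over it. Since $L$ is closed and of odd dimension, the zeroes of the extension have index $0$. We remove them by
Proposition \ref{th:hopf}(a).
\end{proof}

\begin{proposition}\label{th:block}
For each sign there is a compact domain $D_\pm\subset\RR^n$ with connected complement, carrying commuting
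$C^{n-3}$ fields $X,Y$ such that:
\begin{description}
\item[(i)] $X$ and $Y$ have no common zero,
\item[(ii)] $Y=0$ near $\p D_\pm$,
\item[(iii)] $X$ has index $\pm1$ in $D_\pm$.
\end{description}
\end{proposition}

\begin{proof}
Write $r=|z|$. Choose smooth functions $\lambda(r),\sigma(r)$ with values in $[0,1]$, such that
\[
\lambda=0\ \ (r\le4),\qquad\lambda=1\ \ (r\ge5),\qquad\sigma=1\ \ (r\le6),\qquad\sigma=0\ \ (r\ge7).
\]
On the disc bundle $\{r\le8\}\subset\mathcal D$ put
\[
X=(1-\lambda)X_1+\lambda W+\lambda(1-\lambda)\,\p_r,\qquad Y=\sigma X_2 .
\]
For $r\ge3$, the field $X_2$ annihilates $r$ and commutes with $X_1$, $W$ and $\p_r$. Also $X=W$ annihilates $r$ wherever
$\sigma'\ne0$. Therefore $[X,Y]=0$.

Where $\lambda=0$ the pair is $(X_1,X_2)$. Where $0<\lambda<1$ we have $Xr\ne0$.
Where $\lambda=1$ we have $X=W\ne0$. This proves (i). Near the boundary $Y=0$, and along the boundary $X$ is nonzero
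and tangent. By Proposition \ref{th:hopf}(b), the index of $X$ is $\chi(\Sigma_\pm)=\pm1$.

From $\Sigma_+$ remove a small open disc, lying in the interior of the set where $w>7$ and $a_2=0$. Over that set $Y=0$
by (\ref{eq:ansatz}), so no zero of $X$ is removed. Now both base surfaces are connected with nonempty boundary.
Hence they embed in $\RR^3$, with the orientation line bundle as normal bundle. Our disc bundles therefore embed as tubular
neighborhoods in $\RR^3\times\RR^{k-1}=\RR^n$. The complements are connected because $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $m=\ind(Z,U)$. In disjoint balls in $U$, place $|m|$ copies of $D_+$ if $m\ge0$, or of $D_-$ if $m<0$. Their
complement $U'$ in $U$ is connected. Extend $Y$ by zero. Extend $X$ to a $C^{n-3}$ field that equals $Z$ outside a compact subset of $U$.

By additivity, $\ind(X,U')=0$. Proposition \ref{th:hopf}(a) removes the zeroes of $X$ in $U'$. The fields still commute,
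because $Y$ vanishes on a neighborhood of $\overline{U'}$. They have no common zero in $U$.
\end{proof}

\end{document}
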